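# Approximating the Rate-Distortion Function of Gaussian Distributed Averaging on Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider distributed lossy averaging, in which the $m$ nodes of a connected graph observe independent Gaussian sources and exchange messages until each can estimate the average. Even on the complete graph, the known upper and lower bounds on the rate differ by a factor approaching two. We prove that on every graph, every interactive protocol needs $2(m-1)/m$ times the cut-set rate. This determines the rate-distortion function within 1 bit per node on the complete graph and within 1.5 bits on the hypercube, at all distortions. We then identify the cost of the topology: it is half the average logarithm of the subtree sizes in the best spanning tree. The resulting formula is accurate to $3\log\log m+O(1)$ bits per node on every graph, once the normalized distortion is at most $(\log m)^{-3}$. The converse follows the multiple description technique of Tian, Mohajer and Diggavi, attaching auxiliary Gaussian variables to each level of a chain of subset entropy inequalities. We also sandwich the region of link rates between two multiples of the spanning tree polyhedron.

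## 1 Introduction

In distributed averaging, each node of a network holds a real vector, and all nodes wish to learn the mean of these vectors. The task underlies consensus in sensor networks and, under the name all-reduce, parallel training of statistical models. The question is how many bits must be exchanged for a given mean squared error.

Su and El Gamal [1] formulated this as a rate-distortion problem for Gaussian sources; see also [2, Ch. 21]. They solved the two-node case and proved the cut-set bound $\frac12\log\frac1\delta$ on the rate per node, where $\delta$ is the normalized distortion. A centralized protocol on the star needs about twice this rate. They obtained stronger bounds for trees and for weighted-sum protocols. To our knowledge, the factor of two has remained open for unrestricted protocols on general graphs, as has the dependence of the rate on the graph.

Related converses for computation over noisy networks appear in [3, 4]. Cuff, Su and El Gamal [5] studied Gaussian sums on a cascade. Yang, Grover and Kar [6] showed how distortion accumulates along a tree, and derived bounds that are tight at high resolution for a prescribed message schedule. In data streams, which correspond to a path, estimating a sum of random signs needs logarithmic memory [7, 8]. Those proofs also collect information over many scales, and they determine the order of growth.

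In this work we allow any connected graph, any block length and any number of rounds. The approach comes from Tian, Mohajer and Diggavi [9], who approximated the Gaussian multiple description region. They took a lossless problem as a polyhedral template. They then transferred its converse, a chain of subset entropy inequalities, by introducing one auxiliary Gaussian variable per level, where Ozarow [10] had used a single variable.

Here the descriptions are the transcripts of sets of links. The first inequality in the chain compares the transcripts seen by the nodes with the whole transcript. Conditioned on the sum of the sources, it yields the factor of two. The remaining inequalities compare interleaved families of cuts with spacings $2,4,8,\ldots$, and their auxiliary variables are noisy partial sums at the same spacings. Each of these levels adds about half a bit per link of the network's backbone at that scale. Unlike in [9], the auxiliary variables need not form a Markov chain.

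For the upper bound we use the simple scheme of [1, 6], which adds quantized partial sums along a spanning tree, followed by a broadcast. To compare the bounds, we construct a spanning tree whose cost nearly matches the converse. Some gaps remain. On general graphs the gap is of order $\log\log m$ rather than constant, and at fixed $\delta$ it can contain a further multiple of $\log m$.

Section 2 defines the problem. Section 3 treats the complete graph as an illustration, and Section 4 states the main results. Sections 5 and 6 treat the sum rate and the rate region, and Section 7 concludes. Technical proofs are in Sections 8–10.

## 2 Notation, problem formulation and review

### 2.1 Notation and problem definition

Logarithms have base 2. Let $G=(V,E)$ be a connected graph with $m\ge2$ nodes. Node $i$ observes $X_i\sim\mathcal N(0,I_n)$, and these vectors are independent. For $A\subseteq V$, write $X_A=(X_i)_{i\in A}$ and $S_A=\sum_{i\in A}X_i$. Put $X=X_V$ and $S=S_V$. Let $\partial A$ be the set of edges with exactly one end in $A$. For a partition $\mathcal P$ of $V$, let $\partial\mathcal P$ be the set of edges joining different parts.

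A *protocol* is a fixed finite sequence of transmissions, each from a node to one neighbor. Each message lies in a finite alphabet and is a function of the sender's source and the messages it has received. Let $nR_e$ be the sum of the logarithms of the alphabet sizes used on edge $e$, in both directions.

At the end, node $i$ estimates $S/m$ by $\hat S_i/m$. Put $d_i=\frac1n\mathbb E\|S-\hat S_i\|^2$. The protocol *meets distortion* $D$ if the error averaged over the nodes is at most $D$, that is,

$$\frac1m\sum_i d_i\le(m-1)\delta,\qquad \delta\triangleq\frac{m^2D}{m-1}.\tag{1}$$

No communication is needed when $\delta\ge1$, so we assume $0<\delta<1$. Shared or private randomness does not help, because it can be fixed at a value for which (1) holds.

Let $\mathcal R(D)$ be the closure of the set of vectors that dominate the rate vector $(R_e)$ of some protocol meeting distortion $D$, for some $n$. The network rate-distortion function is

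$$R(D)=\min_{(R_e)\in\mathcal R(D)}\frac1m\sum_eR_e .$$

For $F\subseteq E$, the *transcript* $\Pi_F$ is the list of all messages sent on $F$. We abbreviate $\Pi=\Pi_E$ and $\Pi_i=\Pi_{\partial\{i\}}$. Upper bounds carry a hat and lower bounds are underlined.

### 2.2 A brief review of the lossless problem

Suppose the sources are uniform over a finite field and the sum is required exactly. Adding toward the root of a spanning tree and broadcasting back uses two symbols per tree edge. The total $2(m-1)$ is the classical optimum for uncoded schemes [11, 12]. For coded schemes, cut-set bounds and mixtures of trees are compared in [13]. This problem suggests the template

$$\mathcal T=\Big\{x\in\mathbb R_+^E:\ \sum_{e\in\partial\mathcal P}x_e\ge|\mathcal P|-1\ \text{ for every partition }\mathcal P\text{ of }V\Big\}.$$

**Theorem 2.1 (Tutte [14], Nash-Williams [15]; fractional form)** *A vector belongs to $\mathcal T$ if and only if it dominates a convex combination of indicator vectors of spanning trees.*

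### 2.3 Review of the rectangle property

For $A\subseteq V$ define $e(A)=\frac1n\mathbb E\|S_A-\mathbb E[S_A|\Pi_{\partial A}]\|^2$. The first statement below is standard in communication complexity.

**Lemma 2.1** *Let $\mathcal P$ be a partition of $V$.*

1. *Given $\Pi_{\partial\mathcal P}$, the variables $X_A$, $A\in\mathcal P$, are independent, and the law of $X_A$ depends only on $\Pi_{\partial A}$.*
2. *If $i\in A\in\mathcal P$, then $d_i\ge\sum_{A'\in\mathcal P\setminus\{A\}}e(A')$. Hence (1) implies*

$$\sum_{A\in\mathcal P}\Big(1-\frac{|A|}{m}\Big)e(A)\le(m-1)\delta.\tag{2}$$

**Proof.** Everything computed inside $A$ is a function of $X_A$ and the messages entering $A$. By induction over time, $\Pi_{\partial\mathcal P}=\pi$ exactly when each part $A$, fed the incoming messages listed in $\pi$, produces the outgoing messages listed in $\pi$. This is an intersection of events, one for each $X_A$, each specified by $\pi_{\partial A}$. The first statement follows.

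The estimate $\hat S_i$ is a function of $(X_A,\Pi_{\partial\mathcal P})$. By the first statement, the minimum error of such a function is $\sum_{A'\ne A}e(A')$. Averaging over $i$ gives (2). ∎

## 3 A simple approximation for the complete graph

The complete graph needs only one level of the converse. We present that level for a general graph, since it is reused later.

### 3.1 A simple upper bound

Let each node describe its source to a central node at rate $\frac12\log\frac2\delta$. Let the center return its estimate of the sum at the same rate. This is essentially the star protocol of [1], and it is a special case of Theorem 5.1 below. On the complete graph it gives

$$R(D)\le\frac{m-1}{m}\log\frac2\delta.\tag{3}$$

### 3.2 A simple lower bound

Fix a node $o$. The *layer* $L_r$ is the set of nodes at distance $r$ from $o$. Let $E_r$ consist of the edges inside $L_r$ and those between $L_{r-1}$ and $L_r$. These sets partition $E$, so

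$$\Gamma\triangleq\sum_rH(\Pi_{E_r}|S)-H(\Pi|S)\ge0.\tag{4}$$

Every message is seen by two nodes. The resulting Han-type inequality, due to Shearer [16], has the following refinement.

**Lemma 3.1** $\ \sum_iH(\Pi_i|S)\ge2H(\Pi|S)+\Gamma$.

**Proof.** Number the nodes in order of nondecreasing distance from $o$. Split $\Pi_i$ into the transcripts $\Pi_i^-$ and $\Pi_i^+$ of the edges to earlier and later nodes. Since $\Pi_i^-$ is contained in $(\Pi_j^+)_{j<i}$,

$$H(\Pi_i|S)\ge H(\Pi_i^-|S)+H(\Pi_i^+|(\Pi_j^+)_{j<i},S).$$

The last terms sum to $H(\Pi|S)$. Also $\sum_{i\in L_r}H(\Pi_i^-|S)\ge H(\Pi_{E_r}|S)$. Summing over $i$ and using (4) proves the lemma. ∎

For any protocol we now have

$$\begin{aligned}
n\sum_eR_e&\overset{(a)}\ge\sum_iH(\Pi_i|X_i)\overset{(b)}\ge\sum_iH(\Pi_i)-H(\Pi)\\
&\overset{(c)}\ge\sum_iI(\Pi_i;S)+H(\Pi)-2I(\Pi;S)+\Gamma .
\end{aligned}\tag{5}$$

Here (a) holds because $X_i$ and the messages received by $i$ determine $\Pi_i$. Step (b) uses $\sum_iI(X_i;\Pi)\le H(\Pi)$, which holds because the sources are independent. Step (c) is Lemma 3.1.

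In the lossless problem, the first three terms on the right equal $mn$, $mn$ and $-2n$ symbols, which gives the count $2(m-1)$. For Gaussian sources we bound them in turn.

Put $q_i=e(\{i\})$. Applying (2) to the partition into singletons gives $\frac1m\sum_iq_i\le\delta$. The Gaussian rate-distortion bound and Jensen's inequality give

$$H(\Pi)\ge\sum_iI(X_i;\Pi_i)\ge\frac n2\sum_i\log\frac1{q_i}\ge\frac{mn}2\log\frac1\delta.\tag{6}$$

By Lemma 2.1 for the partition $\{\{i\},V\setminus\{i\}\}$, the sum $S$ can be estimated from $\Pi_i$ alone with error $q_i+e(V\setminus\{i\})\le q_i+d_i$. These errors average at most $m\delta$. Therefore

$$\sum_iI(\Pi_i;S)\ge\frac n2\sum_i\log\frac m{q_i+d_i}\ge\frac{mn}2\log\frac1\delta.\tag{7}$$

Finally, the sources are independent given $\Pi$. The entropy power inequality gives $h(S/\sqrt m\,|\,\Pi)\ge\frac1m\sum_ih(X_i|\Pi)$, and equality holds without the conditioning. Thus

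$$I(\Pi;S)\le\frac1m\sum_iI(X_i;\Pi)\le\frac1mH(\Pi).\tag{8}$$

Insert (8) in (5). Since $1-2/m\ge0$, we may then apply (6) and (7), obtaining

$$\frac1m\sum_eR_e\ge\frac{m-1}m\log\frac1\delta+\frac\Gamma{mn}.\tag{9}$$

### 3.3 Comparing the upper and lower bounds

Dropping $\Gamma$ from (9) and comparing with (3), we find for the complete graph

$$\frac{m-1}m\log\frac1\delta\le R(D)\le\frac{m-1}m\log\frac2\delta .$$

Thus no amount of coding or interaction saves a full bit per node over the centralized protocol. On other graphs, $\Gamma$ will account for the topology.

## 4 Main results

### 4.1 Approximating the rate-distortion function

In a rooted spanning tree, let $n_v$ be the number of nodes in the subtree of $v$, including $v$. Define

$$\tau(G)\triangleq\min\frac1m\sum_{v\ne\mathrm{root}}\log n_v,$$

where the minimum is over rooted spanning trees of $G$. Then $0\le\tau(G)\le\log m$. Define also

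$$\underline R(D)\triangleq\frac{m-1}m\log\frac1\delta,\qquad 
\hat R(D)\triangleq\frac{m-1}m\log\frac2\delta+\frac{\tau(G)}2 .$$

**Theorem 4.1** *For every connected graph and every $0<\delta<1$,*

$$\hat R(D)\ge R(D)\ge\underline R(D).\tag{10}$$

*Moreover, with $\ell=\lceil\log m\rceil$,*

$$\hat R(D)-R(D)\le3\log\ell+10+3\delta^{1/3}\log m.\tag{11}$$

*Remark:* By (10), $R(D)/\log\frac1D\to\frac{m-1}m$ as $D\to0$ on every fixed graph. By (11), the gap is at most $3\log\ell+13$ when $\delta\le(\log m)^{-3}$. If $\delta\le m^{-c}$ for a fixed $c>0$, then $R(D)/\hat R(D)\to1$ as $m\to\infty$, uniformly over connected graphs. The constants have not been optimized.

For several standard networks, (10) already gives a constant gap at all distortions.

| Network | Bound on $\tau(G)$ | Bound on $R(D)-\underline R(D)$ |
|---|---|---|
| Complete graph or star | 0 | 1 bit |
| Hypercube | 1 | 1.5 bits |
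| $2^j\times2^j$ grid | 6 | 4 bits |

For the hypercube, obtain the parent of a node by clearing its lowest nonzero bit. A fraction $2^{-i-1}$ of the nodes then has $n_v=2^i$.

For the grid, let $B_i$, $0\le i\le j$, be the set of nodes with a coordinate divisible by $2^i$, and let $B_{j+1}$ be the origin. Route $B_i\setminus B_{i+1}$ to $B_{i+1}$ inside $B_i$. These nodes have $n_v\le4^{i+1}$, so $m\tau\le2\sum_{i\le j}|B_i|\le6m$.

On the ring the topological term is unbounded, and the $\log\ell$ in (11) can be removed.

**Theorem 4.2** *For the ring with $m$ nodes,*

$$-6-3\delta^{1/3}\log m\le R(D)-\underline R(D)-\tfrac12\log m\le1 .$$

*Remark:* Some multiple of $\log m$ depending on $\delta$ is necessary here and in (11). Apply the tree scheme with normalized distortion $\delta/2$ to a fraction $1-\delta/2$ of the samples, and send nothing about the rest. This meets (1) at rate at most $(1-\frac\delta2)(\log\frac4\delta+\frac12\log m)$.

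### 4.2 Approximating the rate region

**Theorem 4.3** *For every connected graph and $\delta<2/m^2$,*

$$\Big(\log\frac{2\sqrt m}{\delta}\Big)\mathcal T\ \subseteq\ \mathcal R(D)\ \subseteq\ \Big(\log\frac2{m^2\delta}\Big)\mathcal T .$$

*Remark:* The two scale factors differ by $\frac52\log m$, independently of $D$. At high resolution, the accuracy supported by given link capacities is therefore governed by their fractional tree packing number.

## 5 Sum rate bounds and rate-distortion function approximation

### 5.1 Achievable rate using a spanning tree

**Theorem 5.1** *Fix a rooted spanning tree. Give the edge from each non-root node $v$ to its parent the rate $\log\frac2\delta+\frac12\log n_v$, and give all other edges rate zero. This vector belongs to $\mathcal R(D)$.*

The proof is in Section 8. Together with (9), it establishes (10).

### 5.2 Lower bounding the sum rate

A *slab* of thickness $t$ is the subgraph induced by $t$ consecutive layers. A *tube* is a connected component of a slab that meets all $t$ layers. We write $t_K$ for the thickness of a tube $K$, and $|K|\ge t_K$ for its number of nodes. The following Gaussian estimate is proved in Section 9.

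**Lemma 5.1** *Let $W_1,\ldots,W_k$, $k\ge3$, be independent Gaussian scalars whose variances are at least $s$ each and at most $w$ in total. For $1\le j<k$ let $Y_j=W_j+W_{j+1}+N_j$, where the $N_j\sim\mathcal N(0,\theta s)$, $\theta>0$, are independent of each other and of the $W_j$. Then*

$$2I\big((Y_j)_{j\text{ odd}};(Y_j)_{j\text{ even}}\big)\ge(k-1)(1-\sqrt\theta\log e)-2\log\frac ws .$$

**Theorem 5.2** *For each $s\in\{1,2,4,\ldots\}$, let $\mathcal K_s$ be a family of disjoint tubes with $t_K\ge4s$ and $|K|\le m/2$. Every protocol meeting distortion $D$ satisfies*

$$\frac{2\Gamma}n\ge\sum_s\sum_{K\in\mathcal K_s}\Big[t_K-4s-2s\log\frac{|K|}s\Big]-m-5\delta^{1/3}m\log m.\tag{12}$$

**Proof.** *The chain of subset inequalities.* Let $F_{s,a}$ be the union of the sets $E_r$ with $r\equiv a\pmod s$. Then $F_{1,0}=E$, and $F_{s,a}$ is the disjoint union of $F_{2s,a}$ and $F_{2s,a+s}$. For large $s$, each $F_{s,a}$ is a single $E_r$ or is empty. Hence (4) telescopes:

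$$\Gamma=\sum_s\sum_{a=0}^{s-1}I(\Pi_{F_{2s,a}};\Pi_{F_{2s,a+s}}|S).\tag{13}$$

All terms are nonnegative, and we discard those with $\mathcal K_s=\emptyset$. Fix a remaining pair $(s,a)$, and write $F=F_{2s,a}$ and $F'=F_{2s,a+s}$.

*The auxiliary variables.* A *cell* of $K\in\mathcal K_s$ is a set $K\cap(L_r\cup\cdots\cup L_{r+s-1})$, where $r\equiv a\pmod s$ and all these layers belong to the slab of $K$. Each cell has at least $s$ nodes. There are at least $\lfloor(t_K-s+1)/s\rfloor\ge3$ cells. Drop the last one if necessary to make their number $k_K$ odd. Then

$$t_K-4s\le(k_K-1)s\le|K|.\tag{14}$$

Call the union of two consecutive cells a *pair*. Since $K$ is a component of its slab, a pair starting at layer $r$ has its boundary in $E_r\cup E_{r+2s}$. Assign the pair to $F$ if $r\equiv a\pmod{2s}$, and to $F'$ otherwise. The assignments alternate along each tube. The pairs assigned to either set are disjoint, and they omit an end cell of every tube.

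For each pair $A$, adjoin to the probability space

$$Y_A=S_A+N_A,\qquad N_A\sim\mathcal N(0,\theta sI_n),$$

with fresh independent noises. Let $Y$ and $Y'$ collect the variables of the pairs assigned to $F$ and $F'$, respectively.

*Bounding one level.* We have

$$\begin{aligned}
I(\Pi_F;\Pi_{F'}|S)&\overset{(a)}\ge I(Y;\Pi_{F'}|S)-I(X;Y|\Pi_F,S)\\
&\overset{(b)}\ge I(Y;Y'|S)-I(X;Y|\Pi_F,S)-I(X;Y'|\Pi_{F'},S)\\
&\overset{(c)}\ge I(Y;Y')-I(Y;S)-I(X;Y|\Pi_F,S)-I(X;Y'|\Pi_{F'},S).
\end{aligned}\tag{15}$$

For (a), use $I(Y;\Pi_{F'}|S)\le I(\Pi_F;\Pi_{F'}|S)+I(Y;\Pi_{F'}|\Pi_F,S)$ and the fact that transcripts are functions of $X$. For (b), use $I(Y;Y'|S)\le I(Y;\Pi_{F'}|S)+I(Y;Y'|\Pi_{F'},S)$ and the independence of $Y$ and $Y'$ given $X$. Step (c) follows from $I(Y;Y')\le I(Y;Y',S)$.

The tubes are disjoint, so $I(Y;Y')$ is a sum over tubes and samples. Lemma 5.1 applies to each term with $w=|K|$. At least $s$ sources do not enter $Y$, so $I(Y;S)\le\frac n2\log\frac ms$.

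If $A$ is assigned to $F$, then $\Pi_F$ contains $\Pi_{\partial A}$. Subtracting $\mathbb E[S_A|\Pi_{\partial A}]$ from $Y_A$ and using the Gaussian maximum entropy bound gives

$$I(X;Y|\Pi_F,S)\le\frac n2\sum_A\log\Big(1+\frac{e(A)}{\theta s}\Big)\le\frac n2\cdot\frac{2m\delta\log e}{\theta s}.$$

The last step uses (2), since these pairs are disjoint and have at most $m/2$ nodes each. The same bound holds for $Y'$.

*Summing the levels.* Sum (15) over the $s$ values of $a$ and use (14). The contribution of level $s$ to $2\Gamma/n$ is at least

$$\sum_{K\in\mathcal K_s}\Big[t_K-4s-2s\log\frac{|K|}s\Big]-s\log\frac ms-m\Big(\sqrt\theta+\frac{4\delta}\theta\Big)\log e .$$

With $\theta=4\delta^{2/3}$, the last subtracted term is $3m\delta^{1/3}\log e\le5m\delta^{1/3}$. Every retained level has $s\le m/8$. There are therefore at most $\log m$ such levels, and

$$\sum_ss\log\frac ms\le m\sum_{j\ge3}j2^{-j}=m .$$

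This proves (12). ∎

### 5.3 Bounding the gap between the lower and upper bounds

Call a slab of thickness $t$ *aligned* if its first layer has index divisible by $t$. Let $\nu_i$ be the total number of tubes in the aligned slabs of thickness $2^i$, and put

$$\Lambda\triangleq\sum_{i\ge0}2^i\nu_i .$$

Note that $2^i\nu_i\le m$. The next lemma links the converse to the tree scheme, and is proved in Section 10.

**Lemma 5.2** $\ m\tau(G)\le\Lambda+m(4\log\ell+9)$.

**Proof of Theorem 4.1.** Only (11) remains. Let $p=\lceil\log\ell\rceil+2$. Take for $\mathcal K_s$ the tubes in aligned slabs of thickness $2^ps$ that have at most $m/2$ nodes.

For each thickness, the size condition excludes at most one tube. The excluded thicknesses are distinct powers of two not exceeding $m$, so they sum to less than $2m$. The terms of $\Lambda$ with $i<p$ sum to at most $pm$. Hence

$$\sum_s\sum_{K\in\mathcal K_s}t_K\ge\Lambda-(p+2)m .$$

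The function $(4+2\log x)/x$ decreases for $x\ge1$, and $|K|/s\ge2^p\ge4\ell$. Therefore

$$4s+2s\log\frac{|K|}s\le|K|\,\frac{4+2p}{4\ell}.$$

At most $\ell$ levels are nonempty, so these terms total at most $m(1+p/2)$. Theorem 5.2, Lemma 5.2 and $p\le\log\ell+3$ now give

$$\begin{aligned}
\frac{2\Gamma}{mn}&\ge\frac\Lambda m-\frac{3p}2-4-5\delta^{1/3}\log m\\
&\ge\tau(G)-\frac{11}2\log\ell-\frac{35}2-5\delta^{1/3}\log m .
\end{aligned}$$

Substitute this in (9) and use $\hat R(D)\le\underline R(D)+\tau(G)/2+1$ to obtain (11). ∎

**Proof of Theorem 4.2.** The upper bound follows from $\tau\le\log m$. For $m<10$, the lower bound follows from (10).

For $m\ge10$, put $t=\lfloor m/2\rfloor-1$. Layers $1,\ldots,t$ form two tubes, each of thickness and size $t$. Use both for every power of two $s\le t/4$. There are at least $\log t-2$ such levels, and

$$\sum_s\Big(4s+2s\log\frac ts\Big)\le t\sum_{j\ge2}(4+2j)2^{-j}=5t .$$

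The double sum in (12) is thus at least $2t(\log t-7)$. This is at least $m\log m-10m$, because $m-3\le2t\le m$, $t\ge m/4$ and $3\log m\le m$. Now apply (12) and (9). ∎

## 6 Rate region approximation

### 6.1 Achievable rate region

By Theorem 5.1, the indicator vector of any spanning tree, multiplied by $\log(2\sqrt m/\delta)$, belongs to $\mathcal R(D)$. Time sharing and Theorem 2.1 give the first inclusion in Theorem 4.3.

### 6.2 Outer bounding the rate region

Fix a protocol meeting distortion $D$ and a partition $\mathcal P$ with $k\ge2$ parts. Choose one node in each part, and treat all other sources as shared randomness. Contract each part to a single node that simulates it. This node outputs the estimate of the chosen node minus the sum of the unchosen sources.

The result is a protocol for $k$ independent unit-variance sources, with total rate $\sum_{e\in\partial\mathcal P}R_e$. Its normalized distortion is at most

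$$\frac{\sum_id_i}{k(k-1)}\le\frac{m^2\delta}2<1 .$$

After fixing the shared randomness, (9) gives

$$\sum_{e\in\partial\mathcal P}R_e\ge(k-1)\log\frac2{m^2\delta}.$$

This holds for every partition, which proves the second inclusion. ∎

## 7 Conclusion

The cut-set bound for Gaussian distributed averaging is too small by a factor of at least $2(m-1)/m$ on every network, and this factor is exact at high resolution. At small distortion, adding along one well-chosen tree and broadcasting the result is optimal to within $O(\log\log m)$ bits per node. In particular, a ring needs $\frac12\log m+O(1)$ more bits per node than a complete graph, a hypercube or a square grid, whatever protocol it runs.

We have not determined whether the $\log\log m$ term can be replaced by a constant on all graphs. The exact coefficient of $\log m$ at fixed normalized distortion also remains open.

## 8 Proof of Theorem 5.1

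Set a source to zero if its squared norm exceeds $2n$. This changes the distortions below by $o(1)$ as $n\to\infty$, and keeps all norms $O(\sqrt n)$.

We first construct an unbiased quantizer with parameter $\beta\in(0,1)$. By [17], there are $2^{\frac n2\log\frac1\beta+o(n)}$ unit vectors such that every unit vector has inner product at least $\sqrt{1-\beta}$ with one of them. Rotate this codebook by a fresh, shared, uniformly random orthogonal matrix.

Given an input $U\ne0$, let $C$ be the codeword closest to $U/\|U\|$. By symmetry, $\mathbb E[C|U]=cU/\|U\|$ for a constant $c\ge\sqrt{1-\beta}$. Round $\|U\|$, independently and without bias, to an adjacent integer $g$. Sending $g$ costs $O(\log n)$ bits. The output $Q=gC/c$, with $Q=0$ when $U=0$, has conditional mean $U$ given the sources and the past. It also satisfies

$$\mathbb E\|Q\|^2\le\frac{\mathbb E\|U\|^2}{1-\beta}+O(1).$$

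Put $a=\delta/2$. In what follows, second moments are per sample and $o(1)$ terms are omitted.

Each non-root node $v$ forms $U_v=X_v+\sum_uQ_u$, the sum being over its children. It quantizes $U_v$ with $\beta=a/n_v$ and sends the result $Q_v$ to its parent. By induction, $\mathbb E[Q_v|X]$ is the sum of the sources in the subtree of $v$, and $Q_v$ has second moment at most $n_v/(1-a)$. Indeed, the summands of $U_v$ are independent and centered, so its second moment is at most

$$1+\frac{n_v-1}{1-a}=\Big(1-\frac a{n_v}\Big)\frac{n_v}{1-a}.$$

The root $o$ outputs $\hat S_o=X_o+(1-a)\sum_uQ_u$. Put $\mu=m-(m-1)a$. Then $\frac1n\mathbb E\langle S,\hat S_o\rangle=\mu$, and $\hat S_o$ has second moment at most $\mu$. Thus $d_o\le m-\mu=(m-1)a$.

The root next quantizes $\hat S_o$ with $\beta=a$, and the result $Q_o$ is forwarded along every tree edge. Each other node outputs $(1-a)Q_o$, with error at most $m-(1-a)\mu\le(2m-1)a$.

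The average error is at most $2(m-1)a=(m-1)\delta$. The edge above $v$ has rate $\frac12\log\frac{n_v}a+\frac12\log\frac1a$, as claimed. To absorb the $o(1)$ terms, use a slightly smaller $\delta$ and pass to the closure. ∎

## 9 Proof of Lemma 5.1

Let $w_j$ be the variance of $W_j$, and let $\Sigma$ be the covariance matrix of $(Y_1,\ldots,Y_{k-1})$. The odd-indexed variables are mutually independent, and so are the even-indexed ones. Twice the mutual information therefore equals

$$\log\frac{\prod_{j<k}(w_j+w_{j+1}+\theta s)}{\det\Sigma}.\tag{16}$$

By the arithmetic–geometric mean inequality, the numerator is at least $2^{k-1}\prod_{j\le k}w_j/\sqrt{w_1w_k}$.

Each $w_j$ enters $\Sigma$ through a positive semidefinite term of rank one. So $\det\Sigma$ is affine in $w_j$ with nonnegative coefficients, and $\det\Sigma/\prod_jw_j$ is nonincreasing in each $w_j$. Setting every $w_j=s$ gives

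$$\frac{\det\Sigma}{\prod_jw_j}\le\frac{\det J}s,$$

where $J$ is tridiagonal of order $k-1$, with diagonal entries $2+\theta$ and adjacent entries $1$.

Write $2+\theta=2\cosh\varphi$ with $\varphi>0$, so that $\varphi\le\sqrt\theta$. The three-term recurrence for tridiagonal determinants gives

$$\det J=\frac{\sinh k\varphi}{\sinh\varphi}=\sum_{j=0}^{k-1}e^{(k-1-2j)\varphi}\le ke^{(k-1)\sqrt\theta}.$$

Hence (16) is at least

$$(k-1)(1-\sqrt\theta\log e)-\log k-\log\frac{\sqrt{w_1w_k}}s .$$

Both $k$ and $\sqrt{w_1w_k}/s$ are at most $w/s$, which completes the proof. ∎

## 10 Proof of Lemma 5.2

We build nested backbones and turn them into a tree. The construction combines greedy attachment, as in [18], with shortcuts of the kind used in [19].

Put $M=2\ell$, $\lambda_i=M2^i$ and $\rho_i=M^22^i$. We construct connected sets $\{o\}=B_\ell\subseteq B_{\ell-1}\subseteq\cdots\subseteq B_0$ such that, for $0\le i<\ell$:

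1. Every node is at distance less than $\rho_i$ from $B_i$.
2. Every node of $B_i$ reaches $B_{i+1}$ by a path inside $B_i$ of length at most $(M+2)\rho_i$.
3. $|B_i|-1\le2^i\nu_i+8m/M$.

Property 1 also holds for $i=\ell$, since $\rho_\ell>m$.

**Constructing the backbones.** Round $i$ starts with $B=B_{i+1}$ and has two stages.

In the first stage, repeat the following while some node $u$ is at distance at least $\rho_i$ from $B$. Walk from $u$ along a shortest path toward $o$, until first reaching a node at distance $\lambda_i$ from $B$. Call the nodes visited before that one a *descent*. Continue along a shortest path to $B$, and add the whole walk to $B$.

Each walk adds at least $\rho_i$ new nodes, of which $\lambda_i$ lie outside its descent. The descent has one node in each of several consecutive layers, and it is at distance greater than $\lambda_i$ from everything added by earlier steps. Let $B'$ be the set obtained at the end of this stage.

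In the second stage, repeat the following while some $z\in B'$ has distance greater than $(M+2)\rho_i$ from $B_{i+1}$, measured inside the current set $B$. Add a shortest path of $G$ from $z$ to $B_{i+1}$. Its length is less than $\rho_{i+1}=2\rho_i$. The final set $B_i$ has properties 1 and 2.

**Counting the nodes.** Any two nodes selected in the second stage are more than $M\rho_i$ apart inside $B'$, since otherwise the later one would not have been selected. From each selected node, take the first $M\rho_i/2$ nodes of a shortest path inside $B'$ to $B_{i+1}$. These sets are disjoint and lie in $B'\setminus B_{i+1}$. The second stage thus adds at most $\frac4M|B'\setminus B_{i+1}|$ nodes. Over all rounds this is at most $4m/M$.

Now fix $i$. Cut every descent from rounds $j\ge i$ at the boundaries of the aligned slabs of thickness $2^i$. Call a piece *full* if it has $2^i$ nodes. A walk from round $j$ has at most

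$$\lambda_j+2\cdot2^i\le2\rho_j/M$$

new nodes outside full pieces. Since it has at least $\rho_j$ new nodes, such nodes number at most $2m/M$ in total.

Every full piece lies in a tube counted by $\nu_i$. Suppose a tube $K$ contains $q\ge2$ full pieces. They belong to different descents, so they are pairwise more than $\lambda_i$ apart. Choose a node in each. The balls of radius $\lambda_i/2$ about these nodes, measured inside $K$, are disjoint. Each has at least $\lambda_i/2$ nodes, because $K$ is connected and extends beyond the ball. Thus $q\le2|K|/\lambda_i$.

There are therefore at most $\nu_i+2m/\lambda_i$ full pieces, containing at most $2^i\nu_i+2m/M$ nodes. Adding the three counts proves property 3.

**Constructing the tree.** Put $B_{-1}=V$. For $v\in B_i\setminus B_{i+1}$, let its parent be the next node on a shortest path inside $B_i$ to $B_{i+1}$. This defines a spanning tree rooted at $o$.

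Let $g_v$ be the number of nodes on a longest path from $v$ down to a leaf. For $v\in B_i\setminus B_{i+1}$, properties 1 and 2 give

$$g_v\le\rho_0+(M+2)\sum_{j=0}^i\rho_j\le2M^3\,2^{i+1}.$$

Here $i+1$ is the number of sets among $B_0,\ldots,B_{\ell-1}$ that contain $v$. By property 3,

$$\sum_{v\ne o}\log g_v\le m\log(2M^3)+\sum_{i=0}^{\ell-1}(|B_i|-1)\le\Lambda+m(3\log\ell+8).\tag{17}$$

It remains to pass from heights to sizes. The ancestor $v$ that lies $j\ge0$ steps above a node has $g_v\ge j+1$. Counting each node as its own ancestor,

$$\sum_v\frac{n_v}{g_v}=\sum_u\ \sum_{v\text{ ancestor of }u}\frac1{g_v}\le m(1+\ln m)\le2\ell m .$$

Since $n_v\ge g_v$, Jensen's inequality gives $\sum_{v\ne o}\log(n_v/g_v)\le m(\log\ell+1)$. Adding this to (17) proves the lemma. ∎
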